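\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\one{\mathbf 1}
\def\sign{\operatorname{sign}}
\def\Lk{\operatorname{Lk}}

\begin{document}

\title{Reflection groups and Gromov's linear bordism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 57Q20, 20F55}

\begin{abstract}
Lim proved that a closed PL $n$-manifold $M$ with a faithful representation in a group $G$ is bordant to a trivial end over a larger group, with linear complexity and a constant of factorial type.
We give a short proof of this theorem, with a smaller constant.
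Our bordism consists of $2^{n+1}$ copies of $M\times I$ glued by reflections, and its structure map is defined by descent sets in a right-angled Coxeter group.
The representation need not be faithful, and the larger group depends only on $G$.
The construction also improves the resulting bound for Cheeger--Gromov $L^2$ $\rho$-invariants.
\end{abstract}
\maketitle

\section{Introduction and main results}

Cobordism theory decides whether a manifold bounds, but says little about the size of a filling.
Gromov~\cite{Gro99} conjectured that, under bounded geometry, the volume of a filling can be kept linear in the volume of its boundary.
In the PL category, size is measured by the least number $\Delta(M)$ of top-dimensional simplices in a PL triangulation of $M$.
Almost linear bounds were found in the smooth case by Chambers, Dotterrer, Manin, and Weinberger~\cite{CDMW18}, and in the PL case with bounded geometry by Manin and Weinberger~\cite{MW23}.

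Cha and Lim~\cite{CL26} isolated the part of the problem that concerns the fundamental group.
A manifold \emph{over} a discrete group $G$ is a manifold with a map to $BG$.
A bordism over $G$ from $M$ to $N$ is a bordism \emph{to a trivial end} if the map $N\to BG$ is null-homotopic~\cite[Definition~3.1]{Cha16}.
One asks for such a bordism $W$ with $\Delta(W)\le C(n)\cdot\Delta(M)$, where $n=\dim M$.

Three constructions achieve this after enlarging $G$.
Cha and Lim~\cite{CL26} realize a controlled chain homotopy over an acyclic group, one skeleton at a time.
For faithful representations, Lim and Weinberger~\cite{LW24} use relative hyperbolization.
Lim~\cite{Lim26}, also for faithful representations, builds a coherent system of aspherical replacements for simplices by induction on dimension, and obtains a much smaller constant than the other two.
We show that a single application of the reflection group construction of Davis suffices.

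For a group $G$, let
\[
\Gamma(G)=G^{\N}\rtimes\operatorname{Sym}(\N),\qquad \N=\{0,1,2,\ldots\},
\]
be the group of all permutations of $\N\times G$ that commute with right multiplication by $G$.
We embed $G$ in $\Gamma(G)$ by letting it act by left multiplication on $\{0\}\times G$ and trivially elsewhere.

\begin{theoremA}\label{thm:main}
Let $M$ be a closed PL $n$-manifold over a discrete group $G$.
Then there is a PL bordism $W$ over $\Gamma(G)$ from $M$ to a trivial end such that
\[
\Delta(W)\le C(n)\cdot\Delta(M),\qquad C(n)=2^{n+1}\cdot(n+1)\cdot\bigl((n+1)!\bigr)^2 .
\]
An orientation of $M$ extends to an orientation of $W$.
\end{theoremA}

The main theorem of Lim's paper follows.

\begin{corollaryA}[{Lim~\cite[Theorem~A]{Lim26}}]\label{cor:lim}
Let $M$ be a connected closed PL $n$-manifold with a faithful representation $\varphi\colon\pi_1(M)\to G$.
There are an asphericalization group $\Gamma\supseteq G$ and a PL bordism $W$ over $\Gamma$ from $M$ to a trivial end, oriented if $M$ is, with
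\[
\Delta(W)\le (n+3)\cdot4^n\cdot(n+1)!\cdot(n+2)!\cdot\Delta(M).
\]
\end{corollaryA}

We recall the definition of an asphericalization group in Section~\ref{sec:asph} and check that it places no restriction on $\Gamma$.
The group we obtain is not the one that appears in Lim's proof, which his statement does not prescribe.
We use no result of~\cite{Lim26}.

\subsubsection*{Comparison of the constants}
According to~\cite[Appendix~A]{Lim26}, the constants of~\cite{CL26} and~\cite{LW24} have logarithms $O(n^3\log n)$ and $n^2\log n+O(n^2)$, respectively.
The constant in Corollary~\ref{cor:lim} has logarithm $2n\log n+O(n)$.
So does ours, but it is smaller by the factor
\begin{equation}\label{eq:ratio}
\frac{(n+3)\cdot4^n\cdot(n+1)!\cdot(n+2)!}{C(n)}=2^{n-1}\cdot\frac{(n+2)(n+3)}{n+1}\ \ge\ 3 .
\end{equation}

\subsubsection*{Method of the proof}
The bordisms of~\cite{LW24,Lim26} come from a space with two singular points, each with link $M$.
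Keeping all other points nonsingular is what calls for specially constructed simplices.
Our observation is that this is unnecessary.
A trivial end may be any manifold, so further singular points do no harm: their links become further components of the trivial end.

We therefore glue $2^{n+1}$ cones on $M$ by reflections and cut off the cone points.
The glued space is covered by the Davis complex of a right-angled Coxeter group.
The Davis complex with one cone point removed retracts onto the link $M$ of that point.
Pulling back the given $G$-bundle along this retraction and pushing it down along the covering gives the structure map.
The argument needs no replacement simplices, no induction on dimension, and no asphericity.
Beyond basic PL topology and covering spaces, it uses two textbook facts about word length in Coxeter groups.

The ingredients are known.
The gluing is due to Davis~\cite{Dav83}, who also used descent sets to study the resulting complex.
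It is closely related to Gromov's ``product with an interval'' hyperbolization~\cite{Gro87,DJ91}.
Truncating cone points to obtain $\pi_1$-injective boundary components is the idea of relative hyperbolization, as developed by Davis, Januszkiewicz, and Weinberger~\cite{DJW01}.
Our retraction is a combinatorial version of the geodesic retraction available in that setting.
Lim and Weinberger~\cite{LW24} brought this idea to the linear bordism problem.
Bartholdi and Mikhailov~\cite[Section~6]{BM26} combine truncation with Davis's cube complexes for a problem on two-complexes.
Pushing a bundle down a covering is the classical monomial representation, and Kan and Thurston~\cite{KT76} already used wreath products to kill homology.

The construction also bounds the $L^2$ $\rho$-invariant of Cheeger and Gromov~\cite{CG85}.

\begin{theoremA}\label{thm:rho}
Let $M$ be a connected closed oriented PL manifold of dimension $n=4k-1$.
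For every homomorphism $\varphi\colon\pi_1(M)\to G$,
\[
\bigl|\rho^{(2)}(M,\varphi)\bigr|\le 2^{2k+1}\cdot(2k+1)^{4k}\cdot\Delta(M).
\]
\end{theoremA}

This constant has logarithm $n\log n+O(n)$.
The constant obtained in~\cite{Lim26} for faithful $\varphi$ has logarithm $2n\log n+O(n)$.

\subsection*{Organization of the paper}
Section~\ref{sec:W} constructs $W$ and counts its simplices, and Section~\ref{sec:retraction} constructs the retraction.
Theorem~\ref{thm:main} and Corollary~\ref{cor:lim} are proved in Section~\ref{sec:bordism}, and Theorem~\ref{thm:rho} in Section~\ref{sec:rho}.

\section{Reflected cones and their truncation}\label{sec:W}

Fix a PL triangulation $K$ of $M$ with $\Delta(M)$ simplices of dimension $n$.
Let $L$ be its barycentric subdivision, with vertex set $V$.
We regard the simplices of $L$ as subsets of $V$ and include the empty simplex.
For $v\in V$, let $d(v)\in\{0,\ldots,n\}$ be the dimension of the simplex of $K$ with barycenter $v$.
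The simplices of $L$ are the chains of simplices of $K$.
Hence $d$ is injective on each simplex of $L$, and $L$ is \emph{flag}: any set of pairwise adjacent vertices is a simplex.

\subsection{The chamber}
For $\sigma\in L$, let $[0,1]^\sigma\subseteq[0,1]^V$ be the cube on which the coordinates outside $\sigma$ vanish, and let $\one_\sigma$ be the characteristic vector of $\sigma$.
Put
\[
Q=\bigcup_{\sigma\in L}[0,1]^\sigma,
\]
and for $x\in Q$ write
\[
\|x\|=\max_{v}x_v,\qquad \sigma(x)=\{v\in V\mid x_v=1\}\in L.
\]
Triangulate $Q$ by the simplices spanned by $\one_{\sigma_0},\ldots,\one_{\sigma_j}$, for all chains $\sigma_0\subsetneq\cdots\subsetneq\sigma_j$ in $L$.
On each cube this is the usual triangulation by the order of the coordinates.
On such a simplex $\|x\|$ is affine, and $\sigma(x)=\sigma_0$ at interior points.

The chains of nonempty simplices make up the level set $\|x\|=1$.
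This set is thus the barycentric subdivision of $L$, and we identify it with $M$.
Then $Q$ is the cone on $M$ with apex $0$, and it has $((n+1)!)^2\cdot\Delta(M)$ simplices of dimension $n+1$.

\subsection{Gluing by reflections}
Consider the right-angled Coxeter group
\[
R=\bigl\langle\, s_v\ (v\in V)\bigm| s_v^2=1,\ \ s_us_v=s_vs_u\text{ for }\{u,v\}\in L\,\bigr\rangle .
\]
Let $E=(\Z/2)^{n+1}$ with basis $e_0,\ldots,e_n$, and define an epimorphism $\lambda\colon R\to E$ by $\lambda(s_v)=e_{d(v)}$.
For $\sigma\in L$, put $R_\sigma=\langle s_v\mid v\in\sigma\rangle$ and $E_\sigma=\lambda(R_\sigma)$.
The generators of $R_\sigma$ are commuting involutions with linearly independent images, so $\lambda$ is injective on $R_\sigma$.
Define
\begin{align*}
\Sigma&=(R\times Q)/{\sim}, & (g,x)\sim(g',x)&\iff gR_{\sigma(x)}=g'R_{\sigma(x)},\\
Z&=(E\times Q)/{\sim}, & (\epsilon,x)\sim(\epsilon',x)&\iff \epsilon+E_{\sigma(x)}=\epsilon'+E_{\sigma(x)}.
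\end{align*}
The space $\Sigma$ is the \emph{Davis complex} of $R$.
The copies of $Q$ in $\Sigma$ and $Z$ are called \emph{chambers}.
They are glued only along the level $\|x\|=1$, so distinct chambers have distinct apexes.
We write $\tilde o=[1,0]\in\Sigma$ and $o=[0,0]\in Z$ for the apexes of the identity chambers.

Both spaces are simplicial complexes.
Indeed, a simplex over the chain $\sigma_0\subsetneq\cdots\subsetneq\sigma_j$ is specified by a coset of $R_{\sigma_0}$ or $E_{\sigma_0}$, and this coset can be read from its first vertex.

The group $R$ acts simplicially on $\Sigma$, and the stabilizer of $[g,x]$ is $gR_{\sigma(x)}g^{-1}$.
Therefore $\ker\lambda$ acts freely, and the quotient map
\[
p\colon\Sigma\longrightarrow Z,\qquad p[g,x]=[\lambda(g),x],
\]
is a covering.

\subsection{The truncation}
Set
\[
W=\{[\epsilon,x]\in Z\mid \|x\|\ge\tfrac12\},\qquad
M_\epsilon=\{[\epsilon,x]\mid\|x\|=\tfrac12\}\quad(\epsilon\in E).
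\]
The map $x\mapsto2x$ identifies each $M_\epsilon$ with $M$.

\begin{lemma}\label{lem:W}
The space $W$ is a compact PL $(n+1)$-manifold with boundary $\bigsqcup_{\epsilon\in E}M_\epsilon$, and $\Delta(W)\le C(n)\cdot\Delta(M)$.
If $M$ is oriented, then $W$ has an orientation in which $M_\epsilon$ is $(-1)^{\epsilon_0+\cdots+\epsilon_n}M$.
\end{lemma}

\begin{proof}
Let $x\in Q\setminus\{0\}$.
Put $\tau=\{v\mid x_v>0\}\neq\emptyset$ and $\sigma=\sigma(x)\subseteq\tau$.
The conditions $y_v>0$ for $v\in\tau$ and $y_v<1$ for $v\notin\sigma$ define an open neighborhood
\[
U=(0,1]^\sigma\times(0,1)^{\tau\setminus\sigma}\times\bigcup_{\eta\in\Lk_L(\tau)}[0,1)^\eta
\]
of $x$ in $Q$.
The last factor is an open cone on the PL sphere $\Lk_L(\tau)$, so it is PL homeomorphic to $\mathbb R^{n+1-|\tau|}$.
Since $\sigma(y)\subseteq\sigma$ for $y\in U$, the image of $(\epsilon+E_\sigma)\times U$ is an open neighborhood of $[\epsilon,x]$ in $Z$.
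It consists of $2^{|\sigma|}$ copies of $U$ reflected in the hyperplanes $y_v=1$, $v\in\sigma$, which replaces the factor $(0,1]^\sigma$ by $(0,2)^\sigma$.
Thus $Z$ is a PL $(n+1)$-manifold away from its apexes.
Each $M_\epsilon$ is a middle level of a cone and so is bicollared.
Hence $W$ is a PL manifold with the stated boundary.

If $M$ is oriented, orient $Q\setminus\{0\}\cong M\times(0,1]$ so that the boundary orientation of $\{\|x\|\ge\frac12\}$ at the level $\frac12$ is that of $M$.
Give the chamber indexed by $\epsilon$ this orientation multiplied by $(-1)^{\epsilon_0+\cdots+\epsilon_n}$.
An $n$-simplex shared by two chambers lies over a chain with $|\sigma_0|=1$, so the indices of the chambers differ by one basis vector.
The two chambers then induce opposite orientations on this simplex, as required.

Finally, $Z$ has $2^{n+1}\cdot((n+1)!)^2\cdot\Delta(M)$ top-dimensional simplices, and each contains exactly one apex.
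Let $a_0,\ldots,a_n$ be the other vertices of such a simplex, in the order of the chain, and let $b_i$ be the midpoint between the apex and $a_i$.
The part of the simplex in $W$ is triangulated by the $n+1$ simplices $[b_0,\ldots,b_i,a_i,\ldots,a_n]$, $0\le i\le n$.
These staircase triangulations agree on common faces, so they triangulate $W$ with $C(n)\cdot\Delta(M)$ top-dimensional simplices.
\end{proof}

\section{Descent sets and the retraction}\label{sec:retraction}

Let $\ell$ be the word length on $R$ with respect to the generators $s_v$, and let
\[
D(g)=\{v\in V\mid \ell(s_vg)<\ell(g)\}
\]
be the \emph{descent set} of $g\in R$.
We use two facts that hold in every Coxeter group; see~\cite[Lemmas~4.3.1 and~4.7.2]{Dav08}, applying the second to $g^{-1}$.
\begin{enumerate}
\item[(C1)] If $g$ has minimal length in $gR_\sigma$, then $\ell(gh)=\ell(g)+\ell(h)$ for all $h\in R_\sigma$.
\item[(C2)] For every $g$, the elements $s_v$ with $v\in D(g)$ generate a finite group.
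\end{enumerate}
Also, a product of $j$ distinct generators has length $j$, as one sees in the abelianization $(\Z/2)^V$.
For a coset $c=gR_\sigma$ with $\sigma\in L$, put $D(c)=\bigcup_{h\in c}D(h)$.

\begin{lemma}\label{lem:descent}
The set $D(c)$ is a simplex of $L$, and it is nonempty unless $c=\{1\}$.
Moreover, $D(R_\sigma)=\sigma$.
\end{lemma}

\begin{proof}
Choose $g$ of minimal length in $c$.
The elements of $R_\sigma$ are the products $s_\tau=\prod_{v\in\tau}s_v$ with $\tau\subseteq\sigma$, and $\ell(gs_\tau)=\ell(g)+|\tau|$ by (C1).
If $v\in D(gs_\tau)$, then
\[
\ell(s_vgs_\sigma)\le\ell(s_vgs_\tau)+|\sigma\setminus\tau|<\ell(g)+|\sigma|=\ell(gs_\sigma).
\]
Hence $D(c)=D(gs_\sigma)$.
If $u\ne v$ are not adjacent, then $\langle s_u,s_v\rangle$ is infinite, since killing the other generators maps it onto $\Z/2*\Z/2$.
By (C2), the vertices in $D(gs_\sigma)$ are therefore pairwise adjacent, and they form a simplex because $L$ is flag.

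Every nontrivial element has a descent, namely the first letter of a shortest word for it.
Lastly, $s_vs_\sigma$ has length $|\sigma|-1$ for $v\in\sigma$ and length $|\sigma|+1$ otherwise, so $D(R_\sigma)=D(s_\sigma)=\sigma$.
\end{proof}

\begin{lemma}[Retraction]\label{lem:retraction}
There is a continuous map $r\colon\Sigma\setminus\{\tilde o\}\to M$ such that $r[1,x]=x/\|x\|$ for all $x\in Q\setminus\{0\}$.
\end{lemma}

\begin{proof}
Label the vertex $[g,\one_\sigma]$ of $\Sigma$ by the coset $gR_\sigma$.
The vertices of any simplex have nested labels, and only $\tilde o$ has the label $\{1\}$.
Let $B\subset\Sigma$ be the subcomplex of simplices that do not contain $\tilde o$.
Send a vertex of $B$ with label $c$ to $\one_{D(c)}$, which is a vertex of $M\subset Q$ by Lemma~\ref{lem:descent}.
Since $c\subseteq c'$ implies $D(c)\subseteq D(c')$, this defines a simplicial map $r\colon B\to M$.

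The complex $\Sigma$ is the union of $B$ and the identity chamber, and they meet in the level $\|x\|=1$ of that chamber.
There $r[1,x]=x$, because $D(R_\sigma)=\sigma$.
Thus $r$ extends over the rest of $\Sigma\setminus\{\tilde o\}$ by the stated formula.
\end{proof}

\section{The quantitative bordism}\label{sec:bordism}

\subsection{The structure map}
A homotopy class of maps from a polyhedron $X$ to $B\Gamma(G)$ is the same as an isomorphism class of bundles over $X$ with fiber $\N\times G$ and structure group $\Gamma(G)$.
Such a bundle is simply a covering of $X$ with a fiberwise free right $G$-action that has a countably infinite set of orbits in each fiber.
The constant map corresponds to the product $X\times\N\times G$.
If $X\to BG$ classifies a principal $G$-bundle $P$, then its composite with $BG\to B\Gamma(G)$ corresponds to $P\sqcup(X\times\N\times G)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
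By Lemma~\ref{lem:W}, it remains to find a map $W\to B\Gamma(G)$ that extends the given map on $M_0$ and is null-homotopic on $\bigsqcup_{\epsilon\ne0}M_\epsilon$.
Let $P\to M$ be the given principal $G$-bundle.
Since $p^{-1}(W)$ misses $\tilde o$, we may form the pullback $r^*P$ over $p^{-1}(W)$.
Put
\[
Y=r^*P\sqcup(W\times\N\times G),
\]
and map $r^*P$ to $W$ by the composite $r^*P\to p^{-1}(W)\to W$.
Then $Y\to W$ is a product over each contractible open set, and $G$ acts freely on its fibers.
Because $R$ is countable, each fiber has a countably infinite set of orbits.
So $Y$ defines a map $W\to B\Gamma(G)$.

The preimage $p^{-1}(M_\epsilon)$ is the disjoint union of the sets
\[
\widetilde M_g=\{[g,x]\mid\|x\|=\tfrac12\},\qquad\lambda(g)=\epsilon,
\]
each of which $p$ maps homeomorphically onto $M_\epsilon$.
For $g\ne1$, the chamber indexed by $g$ is a cone that misses $\tilde o$.
Hence $r$ is null-homotopic on $\widetilde M_g$, and $r^*P$ is trivial there.
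For $g=1$, the restriction of $r$ to $\widetilde M_1$ is the identification $x\mapsto2x$ with $M$, so $r^*P$ restricts to $P$.
Consequently,
\[
Y|_{M_0}\cong P\sqcup(M\times\N\times G),\qquad
Y|_{M_\epsilon}\cong M\times\N\times G\quad(\epsilon\ne0).
\]
After a homotopy, the classifying map of $Y$ is the given map on $M_0$ and is constant on the other $M_\epsilon$.
\end{proof}

\begin{remark}
The trivial end can be made a single copy of $M$, as it is in~\cite{Lim26}.
Join all but one of the $M_\epsilon$ with $\epsilon\ne0$ in pairs by cylinders $M\times I$, pairing copies of opposite sign, and extend the map by a constant.
There are $2^n-1$ cylinders, each with $(n+1)\cdot((n+1)!)^2\cdot\Delta(M)$ top-dimensional simplices.
The constant grows by a factor less than $3/2$, so by~\eqref{eq:ratio} it stays below Lim's.
\end{remark}

\subsection{Asphericalization groups}\label{sec:asph}
We recall~\cite[Definition~4.1]{Lim26}.
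The data are a group $H$, a connected PL $m$-manifold $N$ with an ordered triangulation, a faithful representation $\pi_1(N)\to H$, and an asphericalized simplex system $X_0,\ldots,X_{m+1}$.
The last is a compatible family of manifolds $X_j$ with the face structure of $\Delta^j$, in which the components of every union of faces are aspherical and $\pi_1$-injective; see~\cite[Definition~2.6]{Lim26}.
Cone off both ends of $N\times I$, replace each $j$-simplex by $X_j$, and delete an open conical neighborhood of one cone point.
If $A$ is the resulting space, then the \emph{asphericalization group} of these data is $H*_{\pi_1(N)}\pi_1(A)$.

\begin{proof}[Proof of Corollary~\ref{cor:lim}]
In the definition, take $H=\Gamma(G)$, let $N$ be a point, and let $X_0=\Delta^0$ and $X_1=\Delta^1$ with their standard faces and identity structure maps.
These form an asphericalized simplex system, since every subcomplex of an interval has contractible components.
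The space $A$ is an arc, so the asphericalization group is $\Gamma(G)$ itself, which contains $G$.
Now apply Theorem~\ref{thm:main} and~\eqref{eq:ratio}.
\end{proof}

\begin{remark}
The choice of a point is only the quickest one.
The same $W$ is a bordism to a trivial end over every group containing $\Gamma(G)$.
Any asphericalization group containing $\Gamma(G)$ therefore serves equally well, including those formed from $H=\Gamma(G)$ and $N=M$.
\end{remark}

\begin{remark}
For connected $M$ and faithful $\varphi$, one can also use Lim's amalgam with $Z\setminus\{o\}$ in place of $A$.
A null-homotopy in $Z\setminus\{o\}$ of a loop in $M_0$ lifts to $\Sigma\setminus\{\tilde o\}$ with boundary in $\widetilde M_1$, and $r$ carries the lift to a null-homotopy in $M$.
Hence $\pi_1(M_0)\to\pi_1(Z\setminus\{o\})$ is injective, and $G$ embeds in
\[
G*_{\pi_1(M)}\pi_1(Z\setminus\{o\}).
\]
The other $M_\epsilon$ are coned off in $Z\setminus\{o\}$, so $W$ is a bordism to a trivial end over this group as well.
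\end{remark}

\section{Bounds for Cheeger--Gromov rho-invariants}\label{sec:rho}

We follow the signature-defect method of Chang and Weinberger~\cite{CW03} and Cha~\cite{Cha16}.
Suppose that $G\subseteq\Gamma$, and let $W$ be an oriented bordism over $\Gamma$ from $(M^{4k-1},\varphi)$ to a trivial end.
Then
\[
\rho^{(2)}(M,\varphi)=\sign^{(2)}_\Gamma(W)-\sign(W);
\]
see~\cite[Section~2 and Remark~3.3]{Cha16}.
By $L^2$-induction, $\Gamma$ may be replaced here by the countable image of $\pi_1(W)$.
Each signature is bounded in absolute value by the corresponding middle Betti number of $W$.
By Poincar\'e--Lefschetz duality, this is at most the number of $2k$-cells in any relative CW structure on $(W,\partial W)$.

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
Take $W$ as in Theorem~\ref{thm:main}.
For a nonempty $\sigma\in L$ and a coset of $E_\sigma$ in $E$, the corresponding $2^{|\sigma|}$ copies of $[0,1]^\sigma$ form a cube $[0,2]^\sigma$ in $Z$ whose corners are apexes.
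These cubes and the apexes are the cells of a CW structure on $Z$.
Each cube meets $W$ in a ball, obtained by cutting off its corners, and these balls give a relative CW structure on $(W,\partial W)$.
The number of $2k$-cells is $2^{4k-2k}\cdot f$, where $f$ is the number of simplices of $L$ with $2k$ vertices.

Such a simplex of $L$ is a chain of $2k$ faces of some $n$-simplex of $K$.
The chain is determined by recording, for each of the $4k$ vertices of that $n$-simplex, the first face in the chain that contains it, or that none does.
Thus $f\le(2k+1)^{4k}\cdot\Delta(M)$, and
\[
\bigl|\rho^{(2)}(M,\varphi)\bigr|\le2\cdot2^{2k}\cdot f\le2^{2k+1}\cdot(2k+1)^{4k}\cdot\Delta(M).\qedhere
\]
\end{proof}

\end{document}
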